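\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theorembodyfont{\upshape}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}{Example}
\newtheorem{rmk}{Remark}
\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
            {\nolinebreak $\Box$ \end{trivlist}}

\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}

\title{Almost Complex Crepant Resolutions of Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

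\begin{document}
\sloppy \maketitle

\begin{abstract}
We prove that every compact Gorenstein orbifold with isolated
singularities has a crepant resolution by an almost complex
manifold which satisfies the McKay correspondence for the Euler
number and the whole elliptic genus. The main step is that the
elliptic genus of a Calabi-Yau orbifold, with arbitrary
singularities, is the elliptic genus of an $SU$-manifold. This
contains a Rokhlin-Ochanine theorem for Chen-Ruan cohomology.
For $\C^n/\{\pm1\}$ we show that the correspondence can also be
achieved for Betti numbers exactly when $n=2$ or $4$.
\end{abstract}

\section{Introduction}

The orbifold cohomology of Chen and Ruan \cite{CR} is designed to
behave like the cohomology of a crepant resolution. When such a
resolution exists, much is known. The Euler numbers and Hodge
numbers agree \cite{HH},\cite{Ba},\cite{Ya}, and so do the elliptic
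genera in the case of global quotients \cite{BL}. Ruan \cite{Ru}
conjectured that the rings agree after quantum corrections.
For toric Deligne-Mumford stacks, Borisov, Chen and Smith
\cite{BCS} put the two rings into one flat family, and Jiang
\cite{Ji} did the same for toric stack bundles.

All these statements assume that the resolution exists, and from
dimension four on it usually does not. For example, the weighted
projective plane $\PP(1,1,2)$ is resolved by a Hirzebruch surface,
but $\PP(1,1,1,1,2)$ has the terminal singularity $\C^4/\{\pm1\}$
and has no crepant resolution. Its orbifold invariants are still
defined. So we ask whether they are still the invariants of a
manifold which resolves the singularity. Orbifold cohomology only
needs an almost complex structure, and we look for the resolution
in the same category.

Let $\X$ be a compact almost complex orbifold of complex dimension
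$n\geq2$ with isolated singular points, whose local groups $G_i$
lie in $SU(n)$. An \emph{almost complex crepant resolution} of $\X$
is obtained by replacing a small ball around each singular point by
a compact manifold $M_i$, in such a way that the almost complex
structure and the local trivialization of the canonical bundle
extend over $M_i$. Let $\phi$ denote the two-variable elliptic
genus; for an orbifold it includes all the twisted sectors
(Definition \ref{defphi}). Our main result is the following.

\begin{thm}\label{main}
Every compact almost complex Gorenstein orbifold $\X$ with isolated
singularities has an almost complex crepant resolution $Y$ such that
$$\phi(Y)=\phi(\X).$$
Each $M_i$ can be chosen simply connected, with Euler number equal
to the number of conjugacy classes of $G_i$.
\end{thm}

To prove it we first fill in the link $S^{2n-1}/G_i$ by an arbitrary
$SU$-manifold. The error in the elliptic genus is then the elliptic
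genus of a closed orbifold with trivial canonical bundle. The next
theorem, in which the singularities are arbitrary, shows that this
error can be removed by a connected sum.

\begin{thm}\label{su}
Let $\X$ be a compact almost complex orbifold with trivial
canonical bundle. Then there is a closed $SU$-manifold $N$ of the
same dimension such that $\phi(N)=\phi(\X)$.
\end{thm}

So every congruence satisfied by the elliptic genera of
$SU$-manifolds also holds for Calabi-Yau orbifolds. For instance,
in complex dimension $4k+2$ the signature computed from the
orbifold Hodge numbers is divisible by $16$.

Theorem \ref{main} does not extend to Betti numbers. For even $n$
the orbifold cohomology of $[\C^n/\{\pm1\}]$ has
$b_0=b_n=1$ and no other nonzero Betti numbers, and we have:

\begin{thm}\label{pm}
Let $n$ be even. The singularity $\C^n/\{\pm1\}$ has an almost
complex crepant resolution with the Betti numbers of its orbifold
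cohomology if and only if $n=2$ or $n=4$.
\end{thm}

In particular the orbifold Chow ring of $\PP(1,1,1,1,2)$ is the
cohomology ring of an almost complex crepant resolution.

The closest earlier results are the following. The orbifold
elliptic genus and its modularity are studied in
\cite{BL},\cite{DLM}. Gritsenko \cite{Gr} determined the ring of
integral Jacobi forms of weight zero, and Totaro \cite{To}
determined the elliptic genera of $SU$-manifolds after inverting
$2$. Away from the prime $2$, Theorem \ref{su} follows by combining
these results. At $2$ there are further congruences. For manifolds
they go back to Ochanine \cite{Oc}, and they are explained by
topological Jacobi forms in \cite{BM},\cite{LY}. We prove them for
orbifolds by constructing a quaternionic structure which covers the
involution $g\mapsto g^{-1}$ of the inertia orbifold. The proof of
Theorem \ref{pm} adapts to manifolds with boundary the methods used
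for rational projective planes in \cite{Su},\cite{AM}.

Our results are topological. We do not prove Ruan's conjecture for
algebraic resolutions. For non-isolated singularities we prove
Theorem \ref{su}, but not the existence of a resolution.

Section 2 introduces fillings of links. In Section 3 we study the
orbifold elliptic genus and prove the congruences at the prime $2$.
In Section 4 we compare with $SU$-manifolds and prove Theorems
\ref{su} and \ref{main}. Section 5 treats the singularity
$\C^n/\{\pm1\}$, and Section 6 contains the applications.

Throughout, $n$ is the complex dimension. An $SU$-manifold is a
manifold with an $SU$-structure on its stable tangent bundle, and
$\Omega^{SU}_*$ and $\Omega^U_*$ are the bordism rings, graded by
real dimension. In Theorem \ref{su} and Section 3 the generic
automorphism group of an orbifold may be nontrivial, so gerbes are
allowed.

\section{The Fillings of a Link.}

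In this section $G\subset SU(n)$ is a finite group acting freely on
the unit sphere. Let $B\subset\C^n$ be the closed unit ball and let
$L=S^{2n-1}/G$. A collar of $L$ in $B/G$ carries the standard
complex structure, the flat connection and the volume form
$dz_1\wedge\cdots\wedge dz_n$.

\begin{defn}
An \emph{$SU$-filling} of $L$ is a compact connected $SU$-manifold
$M$ with boundary $L$, whose structure on a collar is the one just
described. It is a \emph{crepant filling} if its stable complex
structure comes from an almost complex structure on $M$ which is
standard on the collar.
\end{defn}

A crepant filling is what we mean by an almost complex crepant
resolution of $\C^n/G$.

Let $M$ be an $SU$-filling. Choose a special unitary connection on
the stable tangent bundle which is the flat one on the collar. The
integrals of the Chern forms define rational \emph{Chern numbers}
$c_I[M]$. They are the Chern numbers of the closed stably complex
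orbifold
$$\widehat M=M\cup_L(-B/G).$$
They are invariant under $SU$-bordism relative to $L$, and additive
under connected sum with closed $SU$-manifolds. Since $BSU$ is
$3$-connected, for $n\geq3$ surgery in the interior makes $M$ simply
connected, and for $n\geq4$ it makes $M$ $3$-connected.

We use the following results on $SU$-bordism. Let
$Z_{2n}\subset\Omega^U_{2n}$ be the subgroup of classes for which
every Chern number having $c_1$ as a factor is zero. Products of
such classes are again such classes.

\begin{thm}\label{CF}
{\rm (Conner-Floyd \cite{CF}, see also \cite{CLP};
Conner-Landweber \cite{CL} for (3).)}
\begin{enumerate}
\item[(1)] $\Omega^{SU}_{2n-1}=0$ unless $n\equiv1 \pmod 4$, and in
that case it is annihilated by $2$.
\item[(2)] The image of $\Omega^{SU}_{2n}\to\Omega^U_{2n}$ is
$Z_{2n}$ if $n\not\equiv2\pmod4$. For $n=6$ the image has index $2$
in $Z_{12}$.
\item[(3)] If $A$ is a closed oriented manifold for which every
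Pontryagin number having $p_1$ as a factor is even, then
$A\times A$ is unoriented bordant to an $SU$-manifold.
\end{enumerate}
\end{thm}

\begin{prop}\label{bound}
The link $L$ has an $SU$-filling.
\end{prop}
\begin{pf}
We must show that $[L]=0$ in $\Omega^{SU}_{2n-1}$. By Theorem
\ref{CF}(1) we may assume that $n$ is odd and that $2[L]=0$. The
only linear involution acting freely on the sphere is $-1$, and it
is not in $SU(n)$. So $|G|$ is odd, and the reduced group
$\widetilde\Omega^{SU}_*(BG)$ consists of elements of odd order, by
the Atiyah-Hirzebruch spectral sequence. Write
$[L\to BG]=[L]+\xi$ with $\xi$ reduced. Passing to the associated
$G$-covering is a homomorphism
$t:\Omega^{SU}_*(BG)\to\Omega^{SU}_*$, and it gives
$$0=[S^{2n-1}]=|G|\cdot[L]+t(\xi).$$
So $[L]$ has odd order, and $[L]=0$.
\end{pf}

The next lemma is a relative form of a classical argument, compare
\cite{Kah}. Let $M$ be a compact connected $SU$-manifold of
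dimension $2n\geq6$, whose stable structure comes from an almost
complex structure near the (possibly empty) boundary. For dimension
reasons its stable tangent bundle is $E\oplus\C^r$, where $E$ is a
complex bundle of rank $n$ equal to $TM$ near the boundary. Let
$e(M)$ be the Euler number of $E$ relative to the outward normal
vector field.

\begin{lem}\label{destab}
If $\chi(M)=e(M)$, then the almost complex structure extends over
$M$ and induces the given stable structure. This equality can
always be achieved by connected sums with copies of
$S^2\times S^{2n-2}$ or $S^3\times S^{2n-3}$, which do not change
the Chern numbers or the fundamental group.
\end{lem}
\begin{pf}
We try to deform the isomorphism
$TM\oplus\R^{2r}\cong E\oplus\R^{2r}$, relative to the boundary,
into the stabilization of an isomorphism $TM\cong E$. The space
$SO(2n+2r)/SO(2n)$ is $(2n-1)$-connected and its $\pi_{2n}$ is
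$\Z$. So there is a single obstruction
$\delta\in H^{2n}(M,\partial M;\Z)=\Z$. The boundary map to
$\pi_{2n-1}(SO(2n))$ takes a generator to the class of $TS^{2n}$,
which has Euler number $2$. Hence $\chi(M)-e(M)=\pm2\delta$.

Give $S^a\times S^{2n-a}$ the $SU$-structure of the boundary of
$S^a\times D^{2n-a+1}$. A connected sum with it changes $\chi(M)$
by $2(-1)^a$, and changes neither $e(M)$ nor the Chern numbers.
\end{pf}

The radial vector field on the flat cone $B/G$ has index $1/|G|$.
So for an $SU$-filling we have
\begin{equation}\label{euler}
e(M)=c_n[M]+\frac1{|G|}.
\end{equation}

\section{The Orbifold Elliptic Genus.}

\subsection{The Twisted Sectors and Jacobi Forms.}

Put $q=e^{2\pi i\tau}$, $y=e^{2\pi iz}$ and
$$\theta(z)=q^{1/8}(y^{1/2}-y^{-1/2})
\prod_{k\geq1}(1-q^k)(1-q^ky)(1-q^ky^{-1}).$$
This function is odd, $\theta(z+1)=-\theta(z)$, and
$\theta(z+\tau)=-q^{-1/2}y^{-1}\theta(z)$. So the function
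$$f_{\alpha,\beta}(v;\tau,z)=y^{\alpha}\,
\frac{\theta(v+\beta-\alpha\tau-z)}{\theta(v+\beta-\alpha\tau)}$$
depends on $\alpha,\beta\in\Q$ only modulo $\Z$.

Let $\X$ be a compact almost complex orbifold with complex tangent
bundle $T$. Its inertia orbifold $\mathcal I_1(\X)$ parametrizes
points with an automorphism $g$, and $\mathcal I_2(\X)$
parametrizes points with two commuting automorphisms $g,h$. On a
component $W$ of $\mathcal I_2(\X)$, let $x_1,\ldots,x_n$ be the
Chern roots of the common eigenbundles in $T$, and let
$e^{2\pi i\alpha_j}$ and $e^{2\pi i\beta_j}$ be the corresponding
eigenvalues of $g$ and $h$, with $0\leq\alpha_j,\beta_j<1$.

\begin{defn}\label{defphi}(\cite{BL},\cite{DLM})
The elliptic genus of $\X$ is
\begin{equation}\label{phi}
\phi(\X)=\sum_W\int_W\ \prod_{\alpha_j=\beta_j=0}x_j\cdot
\prod_{j=1}^nf_{\alpha_j,\beta_j}\left(\frac{x_j}{2\pi i};\tau,z\right).
\end{equation}
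\end{defn}

For a manifold, (\ref{phi}) is a universal linear combination of
Chern numbers. The same combination defines $\phi$ on $\Omega^U_*$,
where it is a ring homomorphism, and on $SU$-fillings. Its value at
$z=0$ is the top Chern number.

Let $F$ be a component of $\mathcal I_1(\X)$. Write
$T|_F=\bigoplus_{0\leq\alpha<1}V_\alpha$, where $g$ acts on
$V_\alpha$ by $e^{2\pi i\alpha}$. So $V_0=TF$ and
$\age(F)=\sum\alpha\rk V_\alpha$. For $s\in\Q$, let $E_s$ be the
subbundle of the complexified tangent bundle $T\oplus T^*$ on which
$g$ acts by $e^{-2\pi is}$. Let $\ind(F,\cdot)$ denote the index of
the twisted spin$^c$ Dirac operator of $F$, which acts on sections
of $\Lambda^*V_0\otimes(\cdot)$.

\begin{lem}\label{index}
We have $\phi(\X)=\sum_Fy^{\age(F)-n/2}\ind(F,\mathbb E_F)$, where
$$\mathbb E_F=\bigotimes_\alpha\Bigl(
\bigotimes_{k\geq0}\Lambda_{-yq^{k+\alpha}}V_\alpha^*\otimes
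\bigotimes_{k\geq1}\Lambda_{-y^{-1}q^{k-\alpha}}V_\alpha\Bigr)
\otimes\bigotimes_{s>0}\Sym_{q^s}E_s .$$
\end{lem}
\begin{pf}
Put $u=e^{-x-2\pi i\beta}q^\alpha$. The product formula gives
$$f_{\alpha,\beta}\left(\frac{x}{2\pi i}\right)=y^{\alpha-1/2}
\prod_{k\geq0}\frac{1-yuq^k}{1-uq^k}
\prod_{k\geq1}\frac{1-y^{-1}u^{-1}q^k}{1-u^{-1}q^k}.$$
The components $W$ lying over $F$ form the inertia orbifold of $F$.
The denominators $1-u$ with $\alpha=0$, together with the factors
$x_j$ in (\ref{phi}), make up the Todd class in Kawasaki's index
formula \cite{Ka2} for $F$. The remaining factors are
$y^{\age(F)-n/2}$ times the $h$-twisted Chern character of
$\mathbb E_F$.
\end{pf}

Let $J_n$ be the group of weak Jacobi forms of weight $0$ and index
$n/2$ with integer coefficients. These are the holomorphic
functions $\psi(\tau,z)$ with expansion in $\Z[y^{\pm1/2}][[q]]$
such that
\begin{gather*}
\psi(\tau,z+1)=(-1)^n\psi(\tau,z),\qquad
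\psi(\tau,z+\tau)=(-q^{-1/2}y^{-1})^n\psi(\tau,z),\\
\psi(-1/\tau,z/\tau)=e^{\pi inz^2/\tau}\psi(\tau,z).
\end{gather*}
The following statement is known \cite{BL},\cite{DLM}; we recall
the proof to fix the normalization.

\begin{prop}\label{jacobi}
If $\X$ has trivial canonical bundle, then $\phi(\X)\in J_n$.
\end{prop}
\begin{pf}
On every $W$ we have $\sum x_j=0$, $\sum\alpha_j\in\Z$ and
$\sum\beta_j\in\Z$. Under $z\mapsto z+1$ and $z\mapsto z+\tau$ the
function $f_{\alpha,\beta}(v)$ is multiplied by $-e^{2\pi i\alpha}$
and by $-q^{-1/2}y^{-1}e^{2\pi i(v+\beta)}$. This gives the first
two laws. We also have
\begin{align*}
f_{\alpha,\beta}(v;\tau+1,z)&=f_{\alpha,\beta-\alpha}(v;\tau,z),\\
f_{\alpha,\beta}(v/\tau;-1/\tau,z/\tau)
&=e^{\pi i(z^2-2vz)/\tau}f_{-\beta,\alpha}(v;\tau,z).
\end{align*}
These changes of $(\alpha,\beta)$ come from the automorphisms
$(g,h)\mapsto(g,g^{-1}h)$ and $(g,h)\mapsto(h^{-1},g)$ of
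$\mathcal I_2(\X)$. Replacing all $x_j$ by $x_j/\tau$ multiplies the
integral over $W$ by $\tau^{-\dim W}$, and multiplies the first
product in (\ref{phi}) by the same factor. So $\phi(\X)$ satisfies
the third law and is invariant under $\tau\mapsto\tau+1$. By Lemma
\ref{index} its coefficients are integers and the exponents of $q$
are nonnegative. The exponents are integers by the last invariance.
\end{pf}

\subsection{The Quaternionic Structure.}

\begin{prop}\label{even}
Suppose that $\X$ has trivial canonical bundle and that
$n\equiv2\pmod4$. Then all coefficients in the $q$-expansion of
$\phi(\X)(\tau,\tau/2)$ are even.
\end{prop}
\begin{pf}
Put $y=q^{1/2}$ in Lemma \ref{index}. The only factors of
$\mathbb E_F$ in which the exponent of $q$ is not positive are
$\Lambda_{-q^{1/2-\alpha}}V_\alpha$ for $\alpha\geq1/2$. For
$\alpha=1/2$ this is $\Lambda_{-1}V_{1/2}$. For $\alpha>1/2$ we
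rewrite it as
$$\Lambda_{-q^{1/2-\alpha}}V_\alpha=
(-q^{1/2-\alpha})^{\rk V_\alpha}\,\det V_\alpha\otimes
\Lambda_{-q^{\alpha-1/2}}V_\alpha^*.$$
Let $V_<$ and $V_>$ be the sums of the $V_\alpha$ with
$0<\alpha<1/2$ and with $\alpha>1/2$. Define
\begin{gather*}
S_F=\Lambda^*V_0\otimes\Lambda^*V_{1/2}\otimes\det V_>
\ \subset\ \Lambda^*T|_F,\\
\Theta_F=\bigotimes_{s>0}\left(\Sym_{q^s}E_s\otimes
\Lambda_{-q^s}E_{s+1/2}\right),\qquad
m_F=\frac12\sum_\alpha\min(\alpha,1-\alpha)\rk V_\alpha .
\end{gather*}
We grade $S_F$ by the parity of the degree in $\Lambda^*T$. This
accounts for the signs in $\Lambda_{-1}V_{1/2}$ and for
$(-1)^{\rk V_>}$. Clifford multiplication by vectors tangent to $F$
preserves $S_F$. So $S_F$ has a Dirac operator $D_F$, and collecting
the factors we get
\begin{equation}\label{half}
\phi(\X)(\tau,\tau/2)=\sum_Fq^{m_F-n/4}\ind(D_F\otimes\Theta_F).
\end{equation}
We define all these operators by one $SU(n)$-connection on $T$. The
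automorphism $g$ is parallel, so the connection preserves all the
subbundles involved.

Since the structure group is $SU(n)$, the bundle $\Lambda^*T$ is the
spinor bundle of a spin structure on $\X$. The real dimension is
$4$ modulo $8$, so the real Clifford algebra is a matrix algebra
over the quaternions. Hence $\Lambda^*T$ has a parallel antilinear
endomorphism $j$ with $j^2=-1$ which commutes with Clifford
multiplication by real vectors. It preserves the grading, because
in this dimension the grading is given by the real volume element.

At a point $(x,g)$ of $F$, let $U_g\subset T_x\oplus T_x^*$ be the
sum of the eigenspaces of $g$ whose eigenvalues have negative
imaginary part. So $U_g=V_>\oplus V_<^*$. The space $V_>$ acts on
$\Lambda^*T_x$ by exterior multiplication and $V_<^*$ acts by
contraction. Therefore the fibre of $S_F$ is exactly the subspace
annihilated by $U_g$. Complex conjugation takes $U_g$ to
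$U_{g^{-1}}$. So $j$ takes the fibre at $(x,g)$ to the fibre at
$(x,g^{-1})$. In the same way, complex conjugation takes $E_s$ at
$(x,g)$ to $E_s$ at $(x,g^{-1})$. It gives an antilinear map
$\kappa$ on the bundles $\Theta_F$ with $\kappa^2=1$, which
preserves the power of $q$ and the exterior degree. Finally $m_F$
is the same for $g$ and $g^{-1}$.

Now fix a power of $q$. Its coefficient in (\ref{half}) is the
index of one elliptic operator between two vector bundles on the
whole of $\mathcal I_1(\X)$. On the sections of these bundles define
$$(\mathcal J\sigma)(x,g)=(j\otimes\kappa)\,\sigma(x,g^{-1}).$$
Then $\mathcal J$ is antilinear, $\mathcal J^2=-1$, and $\mathcal J$
commutes with the operator. So the kernel and the cokernel are
quaternionic vector spaces, and the index is even.
\end{pf}

\begin{rmk}
It would not be enough to pair the sector of $g$ with the sector of
$g^{-1}$. The two can be the same component even when $g^2\neq1$, as
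for the quaternion group. The operator $\mathcal J$ treats all
cases at once.
\end{rmk}

\section{The Elliptic Genera of $SU$-Manifolds.}

In this section we compare the elliptic genera of orbifolds with
those of manifolds. We use the following description of
$J=\bigoplus_nJ_n$.

\begin{thm}\label{grit}{\rm (Gritsenko \cite{Gr}.)}
The ring $J$ is generated by four forms
\begin{align*}
a&=y+10+y^{-1}+O(q)\in J_2, & b&=\theta(2z)/\theta(z)\in J_3,\\
c&=y+4+y^{-1}+O(q)\in J_4, & d&=\theta(3z)/\theta(z)\in J_8,
\end{align*}
and they satisfy $4d=ab^2-c^2$.
\end{thm}

In \cite{Gr} these forms are called $\phi_{0,1}$, $\phi_{0,3/2}$,
$\phi_{0,2}$ and $\phi_{0,4}$. By the relation, $J_n$ is spanned
over $\Z$ by the monomials
\begin{equation}\label{mono}
a^ib^jc^\epsilon d^k,\qquad \epsilon\in\{0,1\},\quad
2i+3j+4\epsilon+8k=n.
\end{equation}
We call such a monomial \emph{exceptional} if $j=\epsilon=0$ and
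$i$ is odd. Exceptional monomials occur only for
$n\equiv2\pmod4$. Let $J'_n\subset J_n$ be the subgroup spanned by
the other monomials and by twice the exceptional ones.

\begin{prop}\label{inJ}
If $\X$ has trivial canonical bundle, then $\phi(\X)\in J'_n$.
\end{prop}
\begin{pf}
By Proposition \ref{jacobi} we can write $\phi(\X)$ as an integral
combination of the monomials (\ref{mono}), and we may assume
$n\equiv2\pmod4$. Evaluate at $z=\tau/2$. The transformation law of
$\theta$ gives $b=0$ and $d=-q^{-1}$, and the relation gives
$c=\pm2q^{-1/2}$. A K3 surface has elliptic genus $2a$, so
(\ref{half}) and Proposition \ref{even} give
$a\in q^{-1/2}+\Z[[q^{1/2}]]$.

Thus all monomials vanish modulo $2$ except the $a^id^k$ with
$2i+8k=n$, which are the exceptional ones. Their leading terms are
$\pm q^{k-n/4}$, so they are linearly independent modulo $2$. By
Proposition \ref{even} their coefficients are even.
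\end{pf}

\begin{prop}\label{realize}
Every element of $J'_n$ is the elliptic genus of a closed
$SU$-manifold of dimension $2n$.
\end{prop}
\begin{pf}
Let $I=\phi(\Omega^{SU}_*)$. It is a ring, so it is enough to show
that it contains
$$2a,\quad b,\quad a^2,\quad ab,\quad c,\quad ac,\quad d.$$
At $z=0$ the forms $a,b,c,d$ take the values $12,2,6,3$. So a K3
surface gives $2a$, and the almost complex sphere $S^6$ gives $b$.

The class $x=9[\PP^1\times\PP^1]-8[\PP^2]$ has $c_1^2=0$, $c_2=12$
and Todd genus $1$. So $x\in Z_4$ and $\phi(x)=a$. By Theorem
\ref{CF}(2), the classes $x^2$ and $x\cdot[S^6]$ contain
$SU$-manifolds. Hence $a^2,ab\in I$.

An element $\lambda a^2+\mu c$ of $J_4$ is determined by its
coefficient $\lambda$ of $q^0y^{-2}$, which is the Todd genus, and
by its value $144\lambda+6\mu$ at $z=0$. The sextic in $\PP^5$ and
the complete intersection of type $(2,5)$ in $\PP^6$ have Todd
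genus $2$ and Euler numbers $2610$ and $2190$. Their elliptic
genera are $2a^2+387c$ and $2a^2+317c$. As $387$ and $317$ are
coprime, there is an $SU$-manifold $C$ with $\phi(C)=c$. Its Todd
genus is $0$.

The Todd genus of a $12$-dimensional $SU$-manifold is the
$\widehat A$-genus of a spin manifold, so it is even. The class
$x^3\in Z_{12}$ has Todd genus $1$. So the subgroup of index $2$ in
Theorem \ref{CF}(2) consists exactly of the classes with even Todd
genus. It contains $x\cdot[C]$, and $ac\in I$.

The quaternionic projective plane has $p_1^2=4$ and Euler number
$3$. By Theorem \ref{CF}(3) there is a $16$-dimensional
$SU$-manifold $D$ with odd Euler number, hence with $c_8[D]$ odd.
By connected sums and Lemma \ref{destab} we may assume that $D$ is
almost complex, so $\phi(D)\in J_8$. The monomials (\ref{mono}) in
$J_8$ are $a^4$, $a^2c$, $ab^2$ and $d$. The first three lie in $I$
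and are even at $z=0$. Therefore an odd multiple of $d$ lies in
$I$. Since $4d=ab^2-c^2\in I$, we get $d\in I$.
\end{pf}

\subsection*{Proof of Theorem \ref{su}:}
By Proposition \ref{inJ} the form $\phi(\X)$ lies in $J'_n$, and
Proposition \ref{realize} gives the manifold $N$. $\square$

\subsection*{Proof of Theorem \ref{main}:}
Let $G\subset SU(n)$ act freely on the sphere. The contribution to
(\ref{phi}) of the twisted components at a point with local group
$G$ is
$$\phi_G=\frac1{|G|}\sum_{\substack{gh=hg\\(g,h)\neq(1,1)}}\
\prod_{j=1}^nf_{\alpha_j,\beta_j}(0;\tau,z).$$
If $G$ has $k(G)$ conjugacy classes, then it has $k(G)|G|$
commuting pairs, so $\phi_G(\tau,0)=k(G)-1/|G|$. We first construct
a simply connected crepant filling $M$ of $L=S^{2n-1}/G$ with
\begin{equation}\label{local}
\phi(M)=\phi_G.
\end{equation}

For $n=2$ take the minimal resolution of $B/G$. By the computation
in Proposition \ref{jacobi}, both sides of (\ref{local}) are weak
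Jacobi forms of weight $0$ and index $1$, hence multiples of $a$.
They agree at $z=0$ by (\ref{euler}) and the classical equality
$\chi(M)=k(G)$.

Let $n\geq3$. By Proposition \ref{bound} there is an $SU$-filling
$M_0$. Consider the closed orbifold $(B/G)\cup_L(-M_0)$. It has a
stable $SU$-structure, which comes from the complex structure on a
neighbourhood of $B/G$. Applying Lemma \ref{destab} to $-M_0$, we
obtain a compact almost complex orbifold $\mathcal Z$ with trivial
canonical bundle and
$$\phi(\mathcal Z)=\phi_G-\phi(M_0).$$
By Theorem \ref{su} this equals $\phi(N)$ for a closed
$SU$-manifold $N$. The connected sum of $M_0$ with the components
of $N$ is an $SU$-filling which satisfies (\ref{local}). We make it
simply connected by surgery and then apply Lemma \ref{destab}.
Neither step changes the Chern numbers, and we get the required
crepant filling $M$. From (\ref{euler}) and (\ref{local}) at $z=0$
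we get $\chi(M)=k(G)$.

Now let $\X$ be as in the theorem. In a linear chart around a
singular point, the almost complex structure is a $G_i$-equivariant
matrix valued function $A(p)$. Replace it by $A(\rho(|p|)p)$, where
the cutoff function $\rho$ is $0$ near the centre and $1$ near the
boundary of the chart. This homotopy does not change $\phi(\X)$, it
carries along the trivialization of the canonical bundle, and it
makes the structure standard on a smaller ball. Replace each
smaller ball by the filling $M_i$ constructed above, and call the
result $Y$. Compute the Chern numbers with connections which agree
outside these balls and are flat on them. We obtain
$$\phi(Y)-\phi(\X)=\sum_i\left(\phi(M_i)-\phi_{G_i}\right)=0.
\qquad\square$$

\section{The Singularity $\C^n/\{\pm1\}$.}

In this section $n$ is even, $G=\{\pm1\}$ and $L=\R\PP^{2n-1}$. The
element $-1$ has age $n/2$. We call a crepant filling $M$
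\emph{small} if its only nonzero rational Betti numbers are
$b_0=b_n=1$. Theorem \ref{pm} says that a small filling exists
exactly for $n=2,4$.

The contribution of the singular point to Kawasaki's signature
formula \cite{Ka1} for $\widehat M$ is a multiple of
$\cot(\pi/2)^n=0$. So the signature $\sigma(M)$ of any $SU$-filling
is given by the usual Hirzebruch polynomial in the numbers
$c_I[M]$.

\begin{prop}\label{no}
If a small filling exists, then $n=2$ or $n=4$.
\end{prop}
\begin{pf}
Let $M$ be small. For $j>0$ we have
$H^j(\widehat M;\Q)=H^j(M,L;\Q)\cong H_{2n-j}(M;\Q)$, and this is
nonzero only for $j=n$ and $j=2n$. So every product of three
classes of positive degree on $\widehat M$ vanishes.

Let $V$ be the stable tangent bundle of $\widehat M$ and put
$\xi=(V-\rk V)^3$. Then $\ch(\xi)=0$. At the singular point the
trace of $-1$ on $\xi$ is $(-2n)^3$. Kawasaki's formula \cite{Ka2}
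for the spin$^c$ Dirac operator gives
$$\ind(\widehat M,\xi)=\int_{\widehat M}\ch(\xi)\td(V)
\pm\frac12\cdot\frac{(2n)^3}{2^n}=\pm\frac{n^3}{2^{n-2}}.$$
So $2^{n-2}$ divides $n^3$. For $n\geq14$ we have $2^{n-2}>n^3$, and
the divisibility fails for $n=6,10,12$. Hence $n\in\{2,4,8\}$.

Let $n=8$. Apart from $c_0$, the only rational Chern classes of
$\widehat M$ which can be nonzero are $c_4$ and $c_8$. So
$p_1=p_3=0$, $p_2=2c_4$ and $p_4=2c_8+c_4^2$. The signature formula
becomes
$$\pm14175=(381p_4-19p_2^2)[M]=762\,c_8[M]+305\,c_4^2[M].$$
Since $\chi(M)=2$, (\ref{euler}) gives $c_8[M]=3/2$. Since
$H^8(L;\Z)=\Z/2$, the class $2c_4$ lifts to $H^8(M,L;\Z)$, so
$c_4^2[M]\in\frac12\Z$. Reducing modulo $5$ we get $1143\equiv0$,
which is false.
\end{pf}

\begin{prop}\label{yes}
For $n=4$ there is a simply connected small filling $M$ with
$\phi(M)=\phi_G$ and $c_2^2[M]=8$.
\end{prop}
\begin{pf}
Start with an $SU$-filling $M$ satisfying (\ref{local}). The
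$q^0$-term of $\phi_G$ is $1+y^{-2}(1+y)^4/32$. Its value at $y=1$
and its coefficient of $y^{-2}$ give
$$c_4[M]=\frac32,\qquad \frac{3c_2^2[M]-c_4[M]}{720}=\frac1{32}.$$
So $c_2^2[M]=8$, and
$\sigma(M)=(3c_2^2[M]+14c_4[M])/45=1$.

By surgery we may assume that $M$ is $3$-connected. Since $L$ is a
rational homology sphere, the reduced rational homology of $M$ is
$H=H_4(M;\Q)$, and the intersection form on $H$ is nondegenerate.
The exact sequence
$$H_4(M;\Z)\longrightarrow\mathrm{Hom}(H_4(M;\Z),\Z)
\longrightarrow H_3(L;\Z)=\Z/2\longrightarrow0$$
shows that it comes from an integral lattice of determinant
$\pm2$. A class in the Witt group of $\Q$ is determined by its
signature and its residues at the primes \cite{MH}. Here the
signature is $1$, the residues at odd primes vanish, and the residue
at $2$ is the nonzero element of $\Z/2$. So $H$ is Witt equivalent
to $\langle2\rangle$. The class $\gamma\in H$ dual to $c_2$ has
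$\gamma\cdot\gamma=8$, so it spans a form isomorphic to
$\langle2\rangle$. Therefore $\gamma^\perp$ is hyperbolic.

We now remove $\gamma^\perp$ by surgeries. During this process $M$
stays simply connected, its reduced rational homology stays in
degree $4$, and $\gamma^\perp$ stays hyperbolic. If
$\gamma^\perp\neq0$, choose a nonzero isotropic vector
$w\in\gamma^\perp$. By the rational Hurewicz theorem, a nonzero
multiple of $w$ is represented by a map $S^4\to M$, and we may take
it to be an embedding in the interior \cite{Mi}. The group
$\pi_4(BSU)=\Z$ is detected by $c_2$, and $c_2(w)=0$. So the normal
bundle of the sphere is stably trivial. Its Euler number is zero
because $w\cdot w=0$, so it is trivial \cite{Mi}. The
$SU$-structure extends over the trace of the surgery on this
sphere, since $\pi_4(SO/SU)=0$.

As $w$ pairs nontrivially with some class in $H$, this surgery
creates no rational homology in other degrees, and it replaces $H$
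by $w^\perp/\Q w$. The new class $\gamma$ is the image of the old
one, and its orthogonal complement is hyperbolic of rank two less.
After finitely many steps $H=\Q\gamma$.

The Chern numbers have not changed. So
$\chi(M)=2=c_4[M]+1/2=e(M)$, and by the first part of Lemma
\ref{destab} the filling $M$ is crepant.
\end{pf}

\subsection*{Proof of Theorem \ref{pm}:}
The condition is necessary by Proposition \ref{no}. For $n=2$ the
disc bundle of $\mathcal O_{\PP^1}(-2)$ is a small filling, and for
$n=4$ we use Proposition \ref{yes}. $\square$

\section{Application.}

We first translate Proposition \ref{inJ} into congruences for the
orbifold Hodge numbers $h^{r,s}_{orb}$ of \cite{CR}. No resolution
is assumed to exist.

\begin{cor}
Let $\X$ be a compact K\"ahler orbifold of dimension $n$ with
trivial canonical bundle.
\begin{enumerate}
\item[(1)] If $n\equiv2\pmod4$, then $\sum(-1)^sh^{r,s}_{orb}(\X)$
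is divisible by $16$.
\item[(2)] If $n\equiv2\pmod8$, then
$\sum(-1)^{r+s}h^{r,s}_{orb}(\X)$ is divisible by $8$.
\end{enumerate}
\end{cor}
\begin{pf}
By Lemma \ref{index}, the $q^0$-term of $\phi(\X)$ is
$y^{-n/2}\sum(-1)^{r+s}h^{r,s}_{orb}(\X)\,y^r$. We know that
$\phi(\X)\in J'_n$.

At $q=0$, $y=-1$ the forms $a,b,c,d$ take the values $8,0,2,-1$. If
$n\equiv2\pmod4$, every monomial (\ref{mono}) with $j=0$ has $i$
odd. It is either divisible by $ac$ or exceptional. This proves
(1).

At $z=0$ the values are $12,2,6,3$. A monomial whose value is not
divisible by $8$ has $2i+j+\epsilon\leq2$. For $n\equiv2\pmod8$ the
only such monomial is $ad^k$. It is exceptional and its value is
divisible by $4$. This proves (2).
\end{pf}

Finally we return to the toric orbifolds of the introduction. For
even $n$, the weighted projective space
$\X_n=\PP(1,\ldots,1,2)$ of dimension $n$ is Gorenstein. It has one
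singular point, of type $\C^n/\{\pm1\}$.

\begin{cor}
The orbifold $\X_n$ has an almost complex crepant resolution $Y$
such that $H^*(Y;\C)\cong H^*_{orb}(\X_n;\C)$ as graded rings if
and only if $n=2$ or $n=4$. For $n=4$ we can arrange that the
isomorphism is defined over $\Q$ and that $\phi(Y)=\phi(\X_4)$.
\end{cor}
\begin{pf}
Let $X$ be the coarse space, and let $M$ be the filling used to
construct $Y$. Since $L$ is a rational homology sphere,
$$H^j(Y;\Q)=H^j(X;\Q)\oplus H^j(M,L;\Q)\qquad(0<j<2n).$$
So the Betti numbers agree with the orbifold ones only if $M$ is
small, which forces $n=2$ or $4$.

If $M$ is small, then $H^*(Y;\Q)$ is obtained from $H^*(X;\Q)$ by
adding one class $\eta$ of degree $n$. This class is annihilated by
$H^{>0}(X;\Q)$, and $\int_Y\eta^2\neq0$. The orbifold cohomology
ring has the same description, with $\eta$ the fundamental class of
the twisted sector and $\int\eta^2=1/2$. Over $\C$ the two rings are
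identified by rescaling $\eta$. For $n=4$ take the filling of
Proposition \ref{yes} and $\eta=\frac14c_2(M)\in H^4(M,L;\Q)$. Then
$\int_Y\eta^2=8/16=1/2$, so no rescaling is needed.
\end{pf}

\begin{example}
The same construction applies to every fourfold whose singular
points are all of type $\C^4/\{\pm1\}$. Let $A$ be a complex torus
of dimension $4$. The Kummer variety $A/\{\pm1\}$ has $256$ such
points, and it has no holomorphic crepant resolution. We obtain an
almost complex crepant resolution with $c_1=0$ and Euler number
$128+256=384$. Its rational cohomology ring and its elliptic genus
are those of the orbifold $[A/\{\pm1\}]$.
\end{example}

\end{document}
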